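\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rational functions on small subsets of $\F_p$\\ and trilinear exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime and let $f(x,y)$ be a rational function of bounded degree over $\F_p$ whose denominator has an irreducible factor involving both variables, such as $1/(x+y)$ or $xy/(x+y)$. We prove that for every $\eps>0$ there is $\delta>0$ such that
$$
\sum_{z\in I}\sum_{a\in A}\sum_{b\in B}e^{2\pi i zf(a,b)/p}\ll |I||A||B|\,p^{-\delta}
$$
for arbitrary sets $A,B$ and any interval $I$, each of size at least $p^{\eps}$. We deduce this by showing that the values $f(a,b)$ cannot concentrate in an arithmetic progression of length $p^{1-\eps}$. In particular, if all of them lie in such a progression, then $\min\{|A|,|B|\}\le(\log p)^{O_\eps(1)}$, which is best possible up to the exponent.
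\end{abstract}

\section{Introduction}

Let $p$ be a prime and write $e_p(x)=e^{2\pi ix/p}$. The sum-product theorem of Bourgain, Katz, Tao~\cite{BKT} and Bourgain, Glibichuk, Konyagin~\cite{BGK}, made explicit by Garaev~\cite{Gar}, applies to subsets of $\F_p$ that are far too small for Weil's bound. One of the main aims of the subject has been to estimate exponential sums over such sets. The model problem concerns
\begin{equation}\label{eq:bilinear}
\sum_{a\in A}\sum_{b\in B}e_p(f(a,b)),
\end{equation}
where $f$ is a suitable rational function and $A,B\subset\F_p$ are arbitrary sets of size $p^\eps$. It is an additive counterpart of the Paley graph conjecture; for the multiplicative problem see~\cite{Pal}.

For $f=1/(x+y)$, H\"older's inequality and Weil's bound give a power saving when $|A|\ge p^{1/2+\eps}$ and $|B|\ge p^\eps$. For $f=xy+x^2y^2$, Bourgain~\cite{B1} went below $p^{1/2}$, and Lewko~\cite{Le1} has reached $p^{1/3+\eps}$. Smaller sets have been treated at the price of more variables. Bourgain's multilinear estimate~\cite{B2} requires the product of the sizes of the sets to exceed $p^{1+\eps}$. Bourgain and Garaev~\cite{BG} estimated $n$-linear Kloosterman sums over arbitrary intervals of length $p^{C/n^2}$. In both results the number of variables grows without bound as the sets shrink. Lewko~\cite{Le2} has obtained bilinear estimates for sets of size $q^\eps$ in fields $\F_q$ of large prime degree and fixed large characteristic, a setting which excludes prime fields.

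Here we obtain a power saving in $\F_p$ with three variables, however small $\eps$ is. Two of them run over arbitrary sets and the third over an interval.

By a \emph{progression} of length $H$, where $1\le H\le p$, we mean a set $\{u+vj:1\le j\le H\}\subset\F_p$ with $v\ne0$. Let $f=g/h$, where $g,h\in\F_p[X,Y]$ are coprime and have degree at most $d$. We call $f$ \emph{mixed} (of degree at most $d$) if some irreducible factor of $h$ involves both $X$ and $Y$. Pairs with $h(a,b)=0$ are omitted from all sums and counts. For $0<\eps<1$ put
\begin{equation}\label{eq:delta}
\delta=\exp\bigl(-C\eps^{-2}\log^3(2/\eps)\bigr).
\end{equation}
Here and below $C$ denotes a sufficiently large constant depending only on $d$.

\begin{theorem}\label{thm:sum}
Let $f$ be mixed of degree at most $d$. Let $A,B\subset\F_p$ with $|A|\ge p^\eps$, and let $I$ be a progression with $|I|\ge p^\eps$. Then for any complex weights with $|\alpha(a,b)|\le1$,
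$$
\sum_{z\in I}\sum_{b\in B}\Bigl|\sum_{a\in A}\alpha(a,b)e_p(zf(a,b))\Bigr|
\ll_{\eps,d}|I||A||B|\bigl(p^{-\delta}+|B|^{-1/2}\bigr).
$$
In particular, if also $|B|\ge p^\eps$, then the sum is $O_{\eps,d}(|I||A||B|p^{-\delta})$.
\end{theorem}

The theorem is false for $f=XY$, as one sees by taking $A=B=I$ to be a short initial interval. Inverting $A$ and $B$ shows that it is also false for $f=1/(XY)$.

Theorem~\ref{thm:sum} comes from a statement of sum-product type. If $A$ consists of small integers, then the sums $a+b$ and the products $ab$ of its elements lie in a short progression. The next theorem shows that their quotients $ab/(a+b)$ do not behave in this way for any set of size $p^\eps$.

\begin{theorem}\label{thm:count}
Let $f$ be mixed of degree at most $d$, and let $A,B\subset\F_p$ with $|A|\ge p^\eps$. For each $b\in B$ let $I_b$ be a progression of length at most $p^{1-\eps}$. Then
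$$
\#\{(a,b)\in A\times B: f(a,b)\in I_b\}\ll_{\eps,d}|A||B|p^{-2\delta}+|A|.
$$
\end{theorem}

The usual treatment of simultaneous conditions $f(a,b_i)\in I_{b_i}$ is by Weil's bound (see~\cite{VZ}). It leaves an error term of at least $p^{1/2}$, however many conditions are imposed.

When all the values lie in short progressions, we can go down to sets of polylogarithmic size. In the following theorem $\eps$ may depend on $p$.

\begin{theorem}\label{thm:log}
Let $f$ be mixed of degree at most $d$, and let $0<\eps<1$ and $p^\eps\ge64$. Suppose that for all $a\in A$ and $b\in B$ the value $f(a,b)$ is defined and belongs to a progression $I_b$ of length at most $p^{1-\eps}$. Then
$$
\min\{|A|,|B|\}\le(\log p)^{C\eps^{-2}\log^2(2/\eps)}.
$$
\end{theorem}

A power of $\log p$ is necessary. Take $f=1/(X+Y)$, $A=B=\{1,\ldots,N\}$ and $\Lambda=\operatorname{lcm}(1,\ldots,2N)=e^{(2+o(1))N}$. All the values lie in the progression $\{j/\Lambda:1\le j\le\Lambda\}$, whose length is at most $p^{1-\eps}$ for some $N\sim\frac12(1-\eps)\log p$.

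\begin{corollary}\label{cor:basis}
Let $f$ be mixed of degree at most $d$, let $\eps$ be fixed and let $p$ be sufficiently large.
\begin{enumerate}
\item[(i)] There is $C'=C'(\eps,d)$ such that if $|A|,|B|\ge(\log p)^{C'}$, then every element of $\F_p$ is a sum of at most $p^\eps$ values $f(a,b)$ with $a\in A$, $b\in B$.
\item[(ii)] If $|A|,|B|\ge K=\exp(C(\log p)^{2/3}\log\log p)$, then at most $K$ values suffice.
\end{enumerate}
\end{corollary}

The argument also works on curves. For sums over a subgroup of an elliptic curve, the bound of Kohel and Shparlinski~\cite{KS} is nontrivial when the order of the subgroup exceeds $p^{1/2+\eps}$. We reach the range of the Bourgain--Glibichuk--Konyagin theorem on average over any $p^\eps$ consecutive frequencies.

\begin{theorem}\label{thm:ell}
Let $p>3$, let $E$ be an elliptic curve $y^2=x^3+c_1x+c_2$ over $\F_p$, and let $\Gamma$ be a subgroup of $E(\F_p)$ with $|\Gamma|\ge p^\eps$. Let $\delta$ be given by~\eqref{eq:delta} with an absolute constant $C$. Then a progression of length at most $p^{1-\eps}$ contains $x(P)$ for $O_\eps(|\Gamma|p^{-2\delta})$ points $P\in\Gamma\setminus\{O\}$. Moreover, for any progression $I$ with $|I|\ge p^\eps$,
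$$
\sum_{z\in I}\Bigl|\sum_{P\in\Gamma\setminus\{O\}}e_p(zx(P))\Bigr|\ll_\eps|I||\Gamma|p^{-\delta}.
$$
\end{theorem}

Our method does not remove the average over $z$, so the problem of a power saving in~\eqref{eq:bilinear} itself is left open. Nor do we improve the sum-product exponent.

The proofs use two primes. Residues in a short progression are represented by small integers. Working modulo a high power of $p$, we show that a bounded number of these integers always satisfy a multilinear equation over $\Z$. This is the principle of Coppersmith's method~\cite{Cop}. It was applied to the functions $1/(x+b)$ by Boneh, Halevi and Howgrave-Graham~\cite{BHH}. The closest earlier work known to us is that of Xu, Sarkar, Hu, Wang and Pan~\cite{Xu}, who discovered that for these functions the method reaches length $p^{1-\eps}$. Their conclusion is a heuristic algorithm for random shifts $b$. Our Lemma~\ref{lem:relation} is a general pigeonhole version of their construction.

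We need no independence assumption on the equations produced in this way. We use them to express many of the integers as rational functions of a few. Then we apply the determinant method of Bombieri and Pila~\cite{BP}, in the $\ell$-adic form of Heath-Brown~\cite{HB}, at a second prime $\ell$. This gives a \emph{linear} equation over $\Z$, which the poles of $f$ forbid modulo $p$.

Throughout, $A$ and $B$ are non-empty. For a prime $\ell$ we write $\Z_{(\ell)}$ for the ring of rationals with denominator prime to $\ell$, and $\|x\|$ is the distance from $x$ to the nearest integer.

\section{Lemmas}

Fix positive integers $s$ and $d$. Let $A\subset\F_p^s$, let $B$ be a finite set of indices, and for $b\in B$ let
$$
f_b=g_b/h_b,\qquad g_b,h_b\in\F_p[X_1,\ldots,X_s],\qquad \deg g_b,\ \deg h_b\le d.
$$
Only $s=1$ and $s=2$ will be needed. Let $0<\eps<1$ and $p^\eps\ge64$.

Let $u$ be the least positive integer such that, with $t=\lceil2(u+1)/\eps\rceil$,
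\begin{equation}\label{eq:u}
2^u>t(3td+1)^s.
\end{equation}
Put $n=3t$. The right side of~\eqref{eq:u} is at most $(20ud/\eps)^{s+1}$. Hence $u\ll_{s,d}\log(2/\eps)$ and
\begin{equation}\label{eq:n}
n\ll_{s,d}\eps^{-1}\log(2/\eps).
\end{equation}

In Lemmas~\ref{lem:relation} and~\ref{lem:key} we assume that $h_b(a)\ne0$ for all $a\in A$ and $b\in B$, and that there are integers $y(a,b)$ with
\begin{equation}\label{eq:small}
y(a,b)\equiv f_b(a)\pmod p,\qquad |y(a,b)|\le p^{1-\eps}.
\end{equation}
A polynomial in the variables $Y_b$, $b\in B$, is called \emph{small} if it has degree at most one in each variable and its coefficients are integers of absolute value less than $p$. Its \emph{value at $a$} is the integer obtained by putting $Y_b=y(a,b)$.

\begin{lemma}\label{lem:relation}
Assume~\eqref{eq:small}. For any $n$ distinct indices in $B$ there is a nonzero small polynomial in the corresponding variables whose value at every $a\in A$ is zero.
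\end{lemma}

\begin{proof}
Call the indices $1,\ldots,n$, and lift $g_i,h_i$ to integer polynomials of degree at most $d$. Put $j=t-u$ and $U=\binom nt$. We look for a polynomial
$$
Q=\sum_{|S|=t}c_S\prod_{i\in S}Y_i,\qquad S\subset\{1,\ldots,n\}.
$$
For $K\subset\{1,\ldots,n\}$ let $Q_K$ be obtained by differentiating $Q$ once in each $Y_i$ with $i\in K$. Then
$$
\Phi_K=h_1\cdots h_n\,Q_K(g_1/h_1,\ldots,g_n/h_n)
$$
is a polynomial in $X_1,\ldots,X_s$ of degree at most $nd$. It has at most $(nd+1)^s$ coefficients, and each is an integer linear form in the $c_S$.

Since $n=3t$, we have $\binom n{k-1}\le\frac12\binom nk$ for $1\le k\le t$. So there are at most $2^{-u}U$ sets $K$ with $|K|<j$. By~\eqref{eq:u}, the collection $(\Phi_K)_{|K|<j}$ takes at most
$$
p^{\,j(nd+1)^s2^{-u}U}<p^U
$$
values modulo $p^j$. Two of the $p^U$ vectors $(c_S)$ with $0\le c_S<p$ therefore give the same collection. Their difference defines a nonzero small polynomial $Q$ with
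\begin{equation}\label{eq:Phi}
\Phi_K\equiv0\pmod{p^j}\qquad(|K|<j).
\end{equation}

Let $a\in A$, and lift it to $\tilde a\in\Z^s$. Put $w_i=g_i(\tilde a)/h_i(\tilde a)\in\Z_{(p)}$. Then $y(a,i)=w_i+pv_i$ with $v_i\in\Z_{(p)}$. As $Q$ is multilinear, its value at $a$ equals
$$
\sum_Kp^{|K|}Q_K(w_1,\ldots,w_n)\prod_{i\in K}v_i.
$$
By~\eqref{eq:Phi} every term lies in $p^j\Z_{(p)}$, so the value is divisible by $p^j$. On the other hand, $8\le p^{\eps/2}$ and $\eps t/2\ge u+1$, so its absolute value is less than
$$
2^np\cdot p^{(1-\eps)t}=8^tp^{1+t-\eps t}\le p^{1+t-\eps t/2}\le p^j.
$$
Hence the value is zero.
\end{proof}

The next lemma is the standard divisibility estimate of the determinant method (compare~\cite{BP,HB}).

\begin{lemma}\label{lem:det}
Let $\ell$ be a prime and let $k\ge0$, $J\ge1$ and $r\ge J^k$ be integers. Let $\mathbf x_1,\ldots,\mathbf x_r\in\Z^k$ be congruent to one another modulo $\ell$. For $1\le i\le r$ let $F_i,G_i$ be integer polynomials in $k$ variables with $\ell\nmid G_i(\mathbf x_1)$. Then
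$$
\det\bigl(F_i(\mathbf x_j)/G_i(\mathbf x_j)\bigr)_{1\le i,j\le r}\in\ell^{J(r-J^k)}\Z_{(\ell)}.
$$
\end{lemma}

\begin{proof}
The Taylor series of $F_i/G_i$ at $\mathbf x_1$ has coefficients in $\Z_{(\ell)}$. Let $P_i$ be its part of degree less than $J$. Then $F_i(\mathbf x_1+\mathbf Z)-G_i(\mathbf x_1+\mathbf Z)P_i(\mathbf Z)$ contains only monomials of degree at least $J$. Hence
$$
F_i(\mathbf x_j)/G_i(\mathbf x_j)\equiv P_i(\mathbf x_j-\mathbf x_1)\pmod{\ell^J}.
$$
There are at most $J^k$ monomials of degree less than $J$. So our matrix equals $M_0+\ell^JM_1$, where $M_0,M_1$ have entries in $\Z_{(\ell)}$ and $M_0$ has rank at most $J^k$. Expand the determinant by linearity in the rows. A term that takes more than $J^k$ rows from $M_0$ vanishes, and every other term is divisible by $\ell^{J(r-J^k)}$.
\end{proof}

By Chebyshev's estimates there is an absolute constant $C_0$ such that, for $L\ge C_0n\log p$, the product of the primes in $(L,2L]$ is at least $p^{4n}$. We shall use a real number $L$ and positive integers $J,r$ satisfying
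\begin{equation}\label{eq:param}
L\ge C_0n\log p,\qquad r=2J^n,\qquad L^J>rp^2.
\end{equation}
The following lemma is the main step.

\begin{lemma}\label{lem:key}
Assume~\eqref{eq:small} and~\eqref{eq:param}, and let $|B|\ge2(8r)^n$. Then there are distinct $b_1,\ldots,b_r\in B$ and a set $A'\subset A$ with
$$
|A'|\ge(16rL)^{-n}|A|
$$
such that the restrictions of $f_{b_1},\ldots,f_{b_r}$ to $A'$ are linearly dependent over $\F_p$.
\end{lemma}

\begin{proof}
Put $\rho=1/(8r)$. Call a set $T\subset B$ \emph{free} if every nonzero small polynomial in the variables $Y_b$, $b\in T$, has a nonzero value at no fewer than $\rho^{|T|}|A|$ points of $A$. The empty set is free. By Lemma~\ref{lem:relation}, a free set has fewer than $n$ elements. Fix a free set $T$ of the largest possible size $k\le n-1$, and write
$$
\mathbf x(a)=(y(a,b))_{b\in T}\in\Z^k.
$$

Let $b\in B\setminus T$. Since $T\cup\{b\}$ is not free, there are small polynomials $F_b,G_b$ in the variables indexed by $T$, not both zero, and a set $E_b\subset A$ such that
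\begin{equation}\label{eq:rational}
|E_b|<\rho^{k+1}|A|,\qquad G_b(\mathbf x(a))\,y(a,b)=F_b(\mathbf x(a))\quad(a\in A\setminus E_b).
\end{equation}
The polynomial $G_b$ is not zero, for otherwise $F_b$ would contradict the freeness of $T$. Using freeness again, we see that $G_b(\mathbf x(a))\ne0$ for at least $\rho^k|A|$ points $a$. Also
$$
|G_b(\mathbf x(a))|\le2^kp^{k+1}\le p^{2n}.
$$

Choose $a\in A$ uniformly at random. Independently, choose a prime $\ell\in(L,2L]$ with probability proportional to $\log\ell$. Define the cell
$$
W=\{a'\in A:\mathbf x(a')\equiv\mathbf x(a)\pmod\ell\}.
$$
Call $b\in B\setminus T$ \emph{good} if
$$
\ell\nmid G_b(\mathbf x(a)),\qquad |W|\ge\frac{\rho^k|A|}{8(2L)^k},\qquad |W\cap E_b|\le\frac{|W|}{2r}.
$$

A nonzero integer of absolute value at most $p^{2n}$ is divisible by $\ell$ with probability at most $1/2$. So the first condition holds with probability at least $\rho^k/2$. For each $\ell$ there are at most $(2L)^k$ cells, so the second condition fails with probability at most $\rho^k/8$. For each $\ell$ the cells violating the third condition contain at most $2r|E_b|$ points in all, so that condition fails with probability at most $2r\rho^{k+1}=\rho^k/4$. Thus each $b$ is good with probability at least $\rho^k/8$.

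Since $|B\setminus T|\ge(8r)^n$, the expected number of good indices is at least $(8r)^{n-k}/8\ge r$. Fix $a$ and $\ell$ for which there are distinct good indices $b_1,\ldots,b_r$, and put
$$
A'=W\setminus(E_{b_1}\cup\cdots\cup E_{b_r}).
$$
Then
$$
|A'|\ge\frac{|W|}2\ge\frac{|A|}{16(16rL)^k}\ge\frac{|A|}{(16rL)^n}.
$$

Take any $a_1,\ldots,a_r\in A'$. The vectors $\mathbf x(a_j)$ are congruent to $\mathbf x(a)$ modulo $\ell$, so $\ell\nmid G_{b_i}(\mathbf x(a_j))$. By~\eqref{eq:rational},
$$
y(a_j,b_i)=F_{b_i}(\mathbf x(a_j))/G_{b_i}(\mathbf x(a_j)).
$$
Lemma~\ref{lem:det} shows that the integer $\Delta=\det(y(a_j,b_i))$ is divisible by
$$
\ell^{J(r-J^k)}\ge L^{Jr/2}>(rp^2)^{r/2}.
$$
Hadamard's inequality gives $|\Delta|\le(rp^2)^{r/2}$, so $\Delta=0$. Reducing modulo $p$, we find that the matrix $(f_{b_i}(a'))$, with $1\le i\le r$ and $a'\in A'$, has rank less than $r$.
\end{proof}

We now drop the assumption~\eqref{eq:small}, and allow $h_b$ to vanish at points of $A$. Call the family $(f_b)_{b\in B}$ \emph{regular} on $A$ if, for every $r\ge1$, all distinct $b_1,\ldots,b_r\in B$ and all $\lambda_0,\ldots,\lambda_r\in\F_p$ not all zero, the equation
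$$
\lambda_0+\lambda_1f_{b_1}(a)+\cdots+\lambda_rf_{b_r}(a)=0
$$
has at most $dr$ solutions $a\in A$ at which all its terms are defined. Given progressions $I_b$ of length at most $p^{1-\eps}$, put
$$
A_b=\{a\in A:h_b(a)\ne0,\ f_b(a)\in I_b\}.
$$

\begin{lemma}\label{lem:common}
Let $(f_b)_{b\in B}$ be regular on $A$, and assume~\eqref{eq:param}. Then the sets $A_b$ corresponding to any $2(8r)^n$ distinct indices have at most $dr(16rL)^n$ common elements.
\end{lemma}

\begin{proof}
Let $A^*$ be the intersection, which we may assume to be non-empty. Write $I_b=\{u_b+v_bj:1\le j\le|I_b|\}$. For the chosen indices, the functions $(f_b-u_b)/v_b$ have degree at most $d$ and satisfy~\eqref{eq:small} on $A^*$. By Lemma~\ref{lem:key}, some $r$ of them are linearly dependent on a set of at least $(16rL)^{-n}|A^*|$ points. By regularity this set has at most $dr$ elements.
\end{proof}

\begin{lemma}\label{lem:KST}
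Let $s\le2$ and $|A|\ge p^\eps$, and let $(f_b)_{b\in B}$ be regular on $A$. Then
$$
\sum_{b\in B}|A_b|\ll_{\eps,d}|A||B|p^{-2\delta}+|A|.
$$
\end{lemma}

\begin{proof}
We use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Implied constants depend on $\eps$ and $d$, so we may assume that $p$ is large. Take
$$
L=p^{\eps/(2n)},\qquad J=\lceil6n/\eps\rceil,\qquad r=2J^n,\qquad m=2(8r)^n.
$$
The numbers $J,r,m$ do not depend on $p$, and $L^J\ge p^3$. Thus~\eqref{eq:param} holds. By Lemma~\ref{lem:common}, any $m$ of the sets $A_b$ have $O(p^{\eps/2})$ common elements. Let $\nu(a)$ be the number of $b$ with $a\in A_b$. Then
$$
\sum_{\nu(a)\ge m}\nu(a)^m\le m^m\sum_{a\in A}\binom{\nu(a)}m\ll|B|^mp^{\eps/2}\le|A||B|^mp^{-\eps/2}.
$$
H\"older's inequality gives
$$
\sum_{b\in B}|A_b|=\sum_{a\in A}\nu(a)\ll|A|+|A||B|p^{-\eps/(2m)}.
$$
By~\eqref{eq:n} we have $\log m\ll_d\eps^{-2}\log^3(2/\eps)$. Hence $\eps/(2m)\ge2\delta$ if the constant in~\eqref{eq:delta} is large enough.
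\end{proof}

The next lemma is the only place where we use that $f$ is mixed.

\begin{lemma}\label{lem:poles}
Let $f=g/h$ be mixed of degree at most $d$. After removing $O_d(1)$ elements, $\F_p$ can be divided into at most $2d^2+1$ classes such that, for each class, the functions $f_b(X)=g(X,b)/h(X,b)$ with $b$ in that class form a regular family on $\F_p$.
\end{lemma}

\begin{proof}
Let $\pi$ be an irreducible factor of $h$ involving both variables. It does not divide $g$. Taking the resultant in $X$, we find a nonzero polynomial $R(Y)$ of degree $O_d(1)$ in the ideal $(\pi,g)$. Remove those $b$ for which $R(b)=0$, or $\pi(X,b)$ is constant, or $h(X,b)$ is the zero polynomial. There are $O_d(1)$ of them.

For each remaining $b$ choose a root $\xi_b\in\overline{\F}_p$ of $\pi(X,b)$. Then $h(\xi_b,b)=0$ and $g(\xi_b,b)\ne0$, so $\xi_b$ is a pole of $f_b$. For every $\xi\in\overline{\F}_p$ the polynomial $\pi(\xi,Y)$ is nonzero, since otherwise the minimal polynomial of $\xi$ would divide $\pi$. So each $\xi$ equals $\xi_b$ for at most $d$ values of $b$.

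Draw an arrow from $b$ to $b'\ne b$ if $\xi_{b'}$ is a pole of $f_b$. At most $d^2$ arrows leave each $b$. Hence every subgraph of the underlying graph has a vertex of degree at most $2d^2$, and the graph can be properly coloured with $2d^2+1$ colours.

Within one colour class, each $f_b$ has a pole shared by no other member. Therefore a nontrivial linear combination of $1,f_{b_1},\ldots,f_{b_r}$, with distinct $b_i$ from that class, is a nonzero rational function. Multiplying it by $\prod_ih(X,b_i)$ gives a nonzero polynomial of degree at most $dr$.
\end{proof}

Finally, we need a well-known form of the large sieve inequality.

\begin{lemma}\label{lem:sieve}
Let $I$ be a progression of length $H$. For $a$ in a finite set $A$ let $x_a\in\F_p$ and $|\alpha_a|\le1$. Suppose that each progression of length at most $p/H$ contains $x_a$ for at most $M$ indices $a$. Then
$$
\sum_{z\in I}\Bigl|\sum_{a\in A}\alpha_ae_p(zx_a)\Bigr|^2\ll H|A|M.
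$$
\end{lemma}

\begin{proof}
After dilating the $x_a$ and changing the arguments of the $\alpha_a$, we may assume that $I=\{1,\ldots,H\}$. Majorize its indicator function by $2(1-|z|/(2H))$ on $|z|\le2H$ and expand the square. The usual bound for the Fej\'er kernel shows that the sum is
$$
\ll\sum_{a,a'\in A}\min\Bigl\{H,\ \frac1{H\|(x_a-x_{a'})/p\|^2}\Bigr\}.
$$
For fixed $a$ and each integer $j\ge0$ there are $O(M)$ indices $a'$ with $j\le H\|(x_a-x_{a'})/p\|<j+1$. Each contributes $O(H/(1+j)^2)$, and the lemma follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:sum} and~\ref{thm:count}}

We may assume that $p^\eps\ge64$. Divide $B$ according to Lemma~\ref{lem:poles}. The removed elements account for $O_d(|A|)$ pairs $(a,b)$. Applying Lemma~\ref{lem:KST} to each of the $O_d(1)$ classes and adding the results, we obtain Theorem~\ref{thm:count}.

To deduce Theorem~\ref{thm:sum}, choose for each $b\in B$ a progression $I_b$ of length at most $p^{1-\eps}$ that maximizes
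$$
M_b=\#\{a\in A:f(a,b)\in I_b\}.
$$
Let $S$ be the sum in Theorem~\ref{thm:sum}. Since $p/|I|\le p^{1-\eps}$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:sieve} give
$$
S^2\le|I||B|\sum_{b\in B}\sum_{z\in I}\Bigl|\sum_{a\in A}\alpha(a,b)e_p(zf(a,b))\Bigr|^2\ll|I|^2|A||B|\sum_{b\in B}M_b.
$$
By Theorem~\ref{thm:count},
$$
S^2\ll_{\eps,d}|I|^2|A|^2|B|^2\bigl(p^{-2\delta}+|B|^{-1}\bigr).
$$
This is the required bound. The last assertion of Theorem~\ref{thm:sum} follows because $\delta\le\eps/2$.

\section{Proof of Theorem~\ref{thm:log} and Corollary~\ref{cor:basis}}

This time we take the auxiliary prime to be very small. Put
$$
J=\lceil4\log p\rceil+2n,\qquad L=\max\{C_0,14\}\,n\log p,\qquad r=2J^n.
$$
Then $L\ge2J$, so $r\le L^n\le L^{J/2}$. Also $L^{J/2}>e^{2\log p}=p^2$. Thus~\eqref{eq:param} holds. The condition $p^\eps\ge64$ and~\eqref{eq:n} give $n\ll_d(\log p)^2$. Hence $J$ and $L$ are at most $(\log p)^{O_d(1)}$, and
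\begin{equation}\label{eq:polylog}
2(8r)^n+dr(16rL)^n\le(\log p)^{O_d(n^2)}.
\end{equation}

By hypothesis $A_b=A$ for every $b\in B$. If one of the classes of Lemma~\ref{lem:poles} contains $2(8r)^n$ elements of $B$, then Lemma~\ref{lem:common} gives $|A|\le dr(16rL)^n$. Otherwise $|B|\ll_d(8r)^n$. In either case Theorem~\ref{thm:log} follows from~\eqref{eq:polylog} and~\eqref{eq:n}.

We turn to the corollary. Let $0<\eta<1$ and $p^\eta\ge64$. Let $N$ be the least integer exceeding the bound of Theorem~\ref{thm:log} with $\eta$ in place of $\eps$, and suppose that $|A|,|B|\ge(d+1)N$. At most $d$ values of $b$ make $h(X,b)$ the zero polynomial, so we can choose a set $B'\subset B$ of $N$ other values. We can then choose $A'\subset A$ with $|A'|=N$ such that $h$ has no zero on $A'\times B'$. Put
$$
V=\{f(a,b):a\in A',\ b\in B'\},
$$
and fix $v_0\in V$.

By Theorem~\ref{thm:log}, $V$ is not contained in a progression of length at most $p^{1-\eta}$. So for every $z\in\F_p^*$ there is $v\in V$ with $\|z(v-v_0)/p\|>p^{-\eta}/3$. Then $|e_p(zv)+e_p(zv_0)|\le2-cp^{-2\eta}$ for an absolute constant $c>0$. Since $|V|\le N^2$,
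$$
\Bigl|\sum_{v\in V}e_p(zv)\Bigr|\le|V|\bigl(1-cN^{-2}p^{-2\eta}\bigr).
$$
Let $k=\lceil c^{-1}N^2p^{2\eta}\log p\rceil$. The number of representations of $\lambda\in\F_p$ as a sum of $k$ elements of $V$ is
$$
\frac1p\sum_{z\in\F_p}e_p(-z\lambda)\Bigl(\sum_{v\in V}e_p(zv)\Bigr)^k\ge\frac{|V|^k}p\Bigl(1-\frac{p-1}p\Bigr)>0.
$$
Part (i) follows with $\eta=\eps/3$. For part (ii) take $\eta=(\log p)^{-1/3}\log\log p$. Then both $\log N$ and $\eta\log p$ are $O_d((\log p)^{2/3}\log\log p)$.

\section{Proof of Theorem~\ref{thm:ell}}

We may assume that $p$ is large. Take $s=2$, $d=3$ and $A=B=\Gamma\setminus\{O\}$, regarded as a subset of $\F_p^2$. For $Q\in B$ put
$$
f_Q(X,Y)=\Bigl(\frac{Y-y(Q)}{X-x(Q)}\Bigr)^2-X-x(Q).
$$
This function is defined at $P\in A$ exactly when $P\ne\pm Q$, and then $f_Q(P)=x(P+Q)$. The function $P\mapsto x(P+Q)$ on $E$ has a double pole at $-Q$ and no other pole. So a nontrivial linear combination of $1$ and $r$ such functions is nonzero and has at most $2r$ zeros. Thus the family $(f_Q)$ is regular on $A$.

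Let $I_0$ be a progression of length at most $p^{1-\eps}$, and let $M$ be the number of $R\in A$ with $x(R)\in I_0$. Each such $R$ has at least $|\Gamma|-6$ representations $R=P+Q$ with $P,Q\in A$ and $P\ne\pm Q$. Lemma~\ref{lem:KST}, with every progression equal to $I_0$, gives
$$
M(|\Gamma|-6)\ll_\eps|\Gamma|^2p^{-2\delta}+|\Gamma|.
$$
Since $|\Gamma|\ge p^\eps\ge p^{2\delta}$, we get $M\ll_\eps|\Gamma|p^{-2\delta}$. This is the first assertion. The second follows from it by Lemma~\ref{lem:sieve} and the Cauchy--Schwarz inequality.

\end{document}
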